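\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pb}{\overline{\Phi}}

\begin{document}

\begin{frontmatter}

\title{Cram\'{e}r large deviation expansions for martingales without change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Cram\'{e}r type expansion of Fan, Grama and Liu for
martingales under the conditional Bernstein condition, with the same range and
remainder. It rests on an explicit bounded supermartingale, the normal
distribution function evaluated at a difference of two square roots. No conjugate
measure, smoothing inequality or Berry--Esseen bound is used. The upper bound, the
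lower bound and the rate in the central limit theorem all follow from one
inequality.
\end{abstract}

\begin{keyword}
Cram\'{e}r type large deviations; martingales; Bernstein's condition;
supermartingale; central limit theorem
\MSC Primary 60G42; 60F10; 60E15; Secondary 60F05
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $S_n$ be the sum of $n$ independent copies of a centered random variable with
variance $1$ and a finite exponential moment, and let $\Phi$ be the standard normal
distribution function. By a theorem of Cram\'{e}r \cite{Cr38},
\begin{equation}\label{cramer}
\log\frac{\Pp(S_n>x\sqrt n)}{1-\Phi(x)}=O\Big(\frac{x^3}{\sqrt n}\Big)
\qquad\text{for } 1\le x=o(\sqrt n).
\end{equation}
The theory for independent summands is presented in Petrov \cite{Pe75}. Martingale
versions of (\ref{cramer}) were obtained by, among others, Ra\v{c}kauskas
\cite{Ra95}, Grama \cite{Gr97}, and Grama and Haeusler \cite{GH00}. Fan, Grama and
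Liu \cite{FGL13} reached Cram\'{e}r's full range, for differences that satisfy a
conditional Bernstein condition and need not be bounded. Their result was extended
in \cite{FGL20} and by Fan and Shao \cite{FS24}.

The proof in \cite{FGL13} follows the scheme of \cite{GH00}. One passes to a
conjugate measure, estimates the drift and cumulant processes, and proves a
Berry--Esseen bound for the conjugate martingale. This last step is the long one.
It uses two smoothing lemmas of Bolthausen \cite{Bo82}, a random time change, and an
inequality with the unknown Kolmogorov distance on both sides; see also Fan
\cite{Fa19}. A different route, through Wasserstein distances, was recently taken by
Fang, Koike and Su \cite{FKS26}. Their expansion is multivariate, but it is stated
for bounded differences with conditional variances bounded below, in a shorter
range and with additional logarithmic factors.

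The aim of this paper is to prove the two main theorems of \cite{FGL13} directly.
The idea is as follows. Let $y$ be the position of the martingale relative to a
given level and let $s$ be the variance still to be spent. For Brownian motion,
$\Phi(y/\sqrt s)$ is a martingale. For steps of size $\epsilon$, Taylor's formula
leaves an error proportional to $\epsilon(1+z^2)$, where $z=y/\sqrt s$. We replace
$y/\sqrt s$ by
\begin{equation}\label{idea}
z=\frac2\kappa\Big(\sqrt s-\sqrt{(s-\kappa y)^+}\Big),
\end{equation}
where $\kappa$ is a large multiple of $\epsilon$, and we give $y$ a small negative
drift whose total is of order $\epsilon|\log\epsilon|$. The first change absorbs
the error $\epsilon z^2$ and the second absorbs the error $\epsilon$. Then
$\Phi(z)$ is a supermartingale until $z$ becomes large, so there are no errors left
to sum. Markov's inequality gives an upper bound for $\Pp(X_n\ge x)$ at every real
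$x$, and the lower bound is the same inequality for $-X_n$ at $-x$.

Several ingredients are borrowed. The function $\Phi(y/\sqrt s)$, with $s$ enlarged
by a constant, is the basis of \cite{Bo82} and \cite{GH00}. The closest use of it
that we know is by Ramdas and Martinez-Taboada \cite{RM26}, who correct it into a
nonnegative supermartingale in order to build confidence sets for a mean. Gaussian
upper bounds for martingale tails, up to a constant factor, are due to Bentkus
\cite{Be07} and Pinelis \cite{Pi06}. For $\kappa y\le s$, formula (\ref{idea})
inverts $y=z\sqrt s-\kappa z^2/4$. It is therefore a correction of Cornish--Fisher
type \cite{CF38}, in the form of the classical square root transformation
\cite{FT50}. Comparisons with the normal law up to a shift and an exponentially
small remainder appear in Zaitsev \cite{Za87} for independent summands, and Fang and
Koike \cite{FK23} derive relative errors from such comparisons. What we believe to
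be new is the one-step inequality for (\ref{idea}), Lemma \ref{step}, and the proof
built on it.

Section \ref{sec2} states the theorems. Section \ref{sec3} states the comparison
lemma from which they follow, and Section \ref{sec4} collects three auxiliary
results. The theorems are proved in Sections \ref{sec5} and \ref{sec6}, and the
comparison lemma in Section \ref{sec7}.

We write $\Pb=1-\Phi$, $\varphi=\Phi'$ and $t^+=\max\{t,0\}$. The letter $c$ stands
for a positive absolute constant that may change from line to line, while $c_0$ and
$c_1$ are fixed. Relations between random variables hold almost surely.

\section{Main results}\label{sec2}

\subsection{Main theorems}

Let $(\xi_i,\F_i)_{i=1,\dots,n}$ be square integrable martingale differences, with
$\F_0$ trivial. For $0\le k\le n$ put
\[
X_k=\sum_{i=1}^k\xi_i,\qquad \langle X\rangle_k=\sum_{i=1}^k v_i,
\qquad\text{where } v_i=\E(\xi_i^2|\F_{i-1}).
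\]
The hypotheses are those of \cite{FGL13}.
\begin{description}
\item[(A1)] For some $\epsilon\in(0,\frac12]$, all $k\ge3$ and all $1\le i\le n$,
\[
|\E(\xi_i^k|\F_{i-1})|\le\tfrac12\,k!\,\epsilon^{k-2}v_i .
\]
\item[(A2)] For some $\delta\in[0,\frac12]$, $\ |\langle X\rangle_n-1|\le\delta^2$.
\end{description}

\begin{theorem}\label{upper}
Under (A1) and (A2), for all $x\ge0$,
\[
\frac{\Pp(X_n>x)}{1-\Phi(x)}\le
\exp\big\{c\,(x^3\epsilon+x^2\delta^2)\big\}
\Big(1+c\,(1+x)(\epsilon|\log\epsilon|+\delta)\Big).
\]
The same bound holds for $\Pp(X_n<-x)/\Phi(-x)$.
\end{theorem}

\begin{theorem}\label{lower}
There is an absolute constant $\alpha_0>0$ such that, under (A1) and (A2) with
$\delta\le\alpha_0$, for all $0\le x\le\alpha_0\epsilon^{-1}$,
\[
\frac{\Pp(X_n>x)}{1-\Phi(x)}\ge
\exp\Big\{-c\,\Big(x^3\epsilon+x^2\delta^2
+(1+x)(\epsilon|\log\epsilon|+\delta)\Big)\Big\}.
\]
The same bound holds for $\Pp(X_n<-x)/\Phi(-x)$.
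\end{theorem}

\subsection{Remarks on the main theorems}

These are Theorems 2.1 and 2.2 of \cite{FGL13}. The first is stated there for
$x\le\alpha\epsilon^{-1}$, with a constant depending on $\alpha\in(0,1)$. Dropping
this restriction is only a formal gain, since the bound is trivial for $x$ of order
$\epsilon^{-1}$ or larger.

When $\epsilon$ and $\delta$ are of order $n^{-1/2}$, the theorems give
(\ref{cramer}) for martingales in the range $\sqrt{\log n}\le x=o(\sqrt n)$.

Both hypotheses are unchanged when $X$ is replaced by $-X$. It is therefore enough
to prove the statements about $\Pp(X_n>x)$.

\section{Comparison with the normal law}\label{sec3}

The following lemma takes the place of the conjugate measure and of the
Berry--Esseen bound under that measure. Put
\[
T=1-\delta^2,\qquad \beta=2\delta^2+12\epsilon^2,\qquad c_0=6\cdot10^5,
\]
and note that $1\le T^{-1/2}\le1+\delta^2\le2$. Let $\mathcal E$ be an exponential
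random variable with mean $1$, independent of $\F_n$.

\begin{lemma}\label{main}
Assume (A1) and (A2). Let $a\ge6$, $a^2\ge|\log\epsilon|$ and
$0<\lambda\le(2\epsilon)^{-1}$. Put $d=c_0\epsilon a^2+\lambda\beta$ and
$D=d+\mathcal E/\lambda$. Then, for all real $x$,
\[
\E\,\Pb\Big(\frac{x+D}{\sqrt T}\Big)-e^{-a^2/2}\ \le\ \Pp(X_n>x)\ \le\
\E\,\Pb\Big(\frac{x-D}{\sqrt T}\Big)+e^{-a^2/2}.
\]
\end{lemma}

\begin{remark}
Take $a^2=36+2|\log\epsilon|$ and $\lambda=(\delta+4\epsilon)^{-1}$. Then
$e^{-a^2/2}\le\epsilon$ and $\E D\le c(\epsilon|\log\epsilon|+\delta)$. Since $\Phi$
is Lipschitz and $|\Phi(x/\sqrt T)-\Phi(x)|\le c\delta^2$, we obtain
\[
\sup_x|\Pp(X_n\le x)-\Phi(x)|\le c\,(\epsilon|\log\epsilon|+\delta).
\]
This is Theorem 3.1 of \cite{FGL13}. It is not needed below.
\end{remark}

\section{Auxiliary results}\label{sec4}

The first two lemmas concern a single random variable $\xi$ such that
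\begin{equation}\label{B}
\E\xi=0,\qquad \E\xi^2=v,\qquad
|\E\xi^k|\le\tfrac12\,k!\,\epsilon^{k-2}v\quad\text{for } k\ge3 .
\end{equation}
By (A1), they apply to the conditional law of $\xi_i$ given $\F_{i-1}$. The first
consists of standard consequences of Bernstein's condition.

\begin{lemma}\label{moments}
Assume (\ref{B}) and put $U=\max\{|\xi|,\sqrt v\}$. Then
\[
v\le12\epsilon^2,\qquad \E\,U^3e^{U/(4\epsilon)}\le50\,\epsilon v,\qquad
\E e^{\lambda\xi}\le e^{\lambda^2v}\quad\text{for } |\lambda|\le(2\epsilon)^{-1}.
\]
\end{lemma}

\noindent\textbf{Proof.} The first bound follows from
$v^2\le\E\xi^4\le12\epsilon^2v$. By the bounds on the even moments,
\[
\E\,\xi^2\cosh\frac{\xi}{2\epsilon}\le v\sum_{j\ge0}(j+1)(2j+1)4^{-j}\le5v .
\]
Since $|\xi|^3e^{|\xi|/(4\epsilon)}\le8\epsilon\,\xi^2\cosh(\xi/(2\epsilon))$ and
$v^{3/2}e^{\sqrt v/(4\epsilon)}\le10\,\epsilon v$, the second bound follows.
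Finally,
$\E e^{\lambda\xi}\le1+\frac12\lambda^2v\sum_{j\ge0}|\lambda\epsilon|^j
\le1+\lambda^2v$. \hfill\qed

\medskip
In particular, under (A1),
\begin{equation}\label{expo}
\exp\{\lambda X_k-\lambda^2\langle X\rangle_k\}\ \text{ is a supermartingale for }
|\lambda|\le(2\epsilon)^{-1}.
\end{equation}

The next lemma is the heart of the proof. No attempt is made to optimize its
constants. For $s>0$ and real $w$, define
\[
h(s,w)=\frac2\kappa\big(\sqrt s-\sqrt{w^+}\big),\qquad \kappa=8000\,\epsilon .
\]

\begin{lemma}\label{step}
Assume (\ref{B}). Let $a\ge6$, $s-v\ge\kappa^2a^2$ and $h(s,w)\le a$. Put
$w'=w-v-\kappa\xi+36\kappa^2v/s$. Then
\[
\E\,\Phi\big(h(s-v,w')\big)\le\Phi\big(h(s,w)\big).
\]
\end{lemma}

\noindent\textbf{Proof.} Write $z=h(s,w)$, $r=\sqrt s$ and $b=\sqrt{w^+}$. As
$z\le a\le r/\kappa$, we have $b=r-\kappa z/2\ge r/2$, and in particular $w>0$. We
rescale by $b$:
\[
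\rho=\kappa/b,\qquad \eta=\xi/b,\qquad \sigma=\sqrt v/b,\qquad
u=\max\{|\eta|,\sigma\}.
\]
From $b\ge r/2\ge3\kappa$ and $v\le12\epsilon^2$ we get
\begin{equation}\label{small}
\rho\le\tfrac13,\qquad \rho|z|=2\,|r/b-1|\le2,\qquad \sigma\le\rho/2000 .
\end{equation}

\emph{\textbf{a)} The increment of $h$.} For all real $q$,
\begin{equation}\label{root}
2\big(1-\sqrt{(1-q)^+}\big)\le q+\min\{q^2,|q|\}.
\end{equation}
This is clear for $q>1$, and for $q\le1$ the left side equals
$q+(1-\sqrt{1-q})^2$. Put
\[
\Delta=\frac{w-w'}{\kappa b}
=\eta+\frac{\sigma^2}{\rho}\Big(1-\frac{36\kappa^2}{s}\Big),
\]
so that $|\Delta|\le2u$. Using $\sqrt{s-v}\le r-v/(2r)$, and (\ref{root}) with
$q=(w-w')/w=\rho\Delta$, we obtain
\[
h(s-v,w')-z\le\Delta-\frac{v}{\kappa r}+R,\qquad
\text{where } R=\min\{4\rho u^2,\,2u\}.
\]
Since $r-b=\kappa z/2$ and $b/r\ge1/2$,
\begin{align*}
\Delta-\frac{v}{\kappa r}-\eta
&=\frac{vz}{2br}-\frac{36\kappa v}{br^2}
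=\sigma^2\Big(\frac z2-\frac{\rho z^2}{4}\,\frac br-36\rho\,\frac{b^2}{r^2}\Big)\\
&\le\sigma^2\Big(\frac z2-\frac{\rho z^2}{8}-9\rho\Big)=:\mu .
\end{align*}
Hence $h(s-v,w')\le z+t$, where $t=\eta+\mu+R$. By (\ref{small}) we have
$|\mu|\le\sigma^2(|z|+3)\le\sigma$, and therefore
\begin{equation}\label{tb}
|t|\le4u,\qquad |t-\eta|\le(|z|+5)u^2,\qquad |t^2-\eta^2|\le5(|z|+5)u^3 .
\end{equation}

\emph{\textbf{b)} Taylor's formula.} We have
$\Phi(z+t)-\Phi(z)=\varphi(z)\int_0^te^{-zq-q^2/2}\,dq$ and
$|e^{-zq-q^2/2}-1+zq|\le\frac12(1+z^2)q^2e^{|zq|}$. Together with (\ref{tb}), this
gives
\begin{align*}
\frac{\Phi(z+t)-\Phi(z)}{\varphi(z)}
&\le t-\frac z2\,t^2+\frac{1+z^2}{6}\,|t|^3e^{|zt|}\\
&\le \eta+\mu+R-\frac z2\,\eta^2+20(1+z^2)\,u^3e^{4|z|u}.
\end{align*}
Now $\E\eta=0$, $\E\eta^2=\sigma^2$ and $\E R\le4\rho\,\E u^2\le8\rho\sigma^2$.
Also $u=U/b$, so $4|z|u\le8U/\kappa\le U/(4\epsilon)$ by (\ref{small}). Lemma
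\ref{moments} then gives $\E\,u^3e^{4|z|u}\le50\,\epsilon v/b^3=\rho\sigma^2/160$.
The expectation of the last line of the display is thus at most
\[
\mu+8\rho\sigma^2-\frac z2\,\sigma^2+\frac{1+z^2}{8}\,\rho\sigma^2
=-\frac78\,\rho\sigma^2\le0 ,
\]
which proves the lemma. \hfill\qed

\medskip
The last lemma records familiar properties of the normal tail.

\begin{lemma}\label{mills}
For all $x,y\ge0$,
\[
\Pb(x-y)\le\Pb(x)\,e^{(1+x)y},\quad\
\Pb(x+y)\ge\Pb(x)\,e^{-(1+x+y)y},\quad\
\Pb(y)\ge e^{-(1+y)^2}.
\]
\end{lemma}

\noindent\textbf{Proof.} For the first two bounds, integrate the standard
inequality $-(\log\Pb)'(t)=\varphi(t)/\Pb(t)\le1+t^+$. The third follows from the
second with $x=0$. \hfill\qed

\section{Proof of Theorem \ref{upper}}\label{sec5}

Fix $x\ge0$ and put
\[
A=x^3\epsilon+x^2\delta^2,\qquad B=(1+x)(\epsilon|\log\epsilon|+\delta).
\]
We first show that
\begin{equation}\label{goal}
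\Pp(X_n>x)\le\Pb(x)\,e^{c(A+B)} .
\end{equation}
If $(1+x)\epsilon>1/16$, then $A+B\ge(x^3+\log2)\epsilon\ge(1+x)^2/128$, and
(\ref{goal}) follows from $\Pb(x)\ge e^{-(1+x)^2}$.

Suppose that $(1+x)\epsilon\le1/16$. We apply Lemma \ref{main} with
\begin{equation}\label{choice}
a^2=36(1+x)^2+2|\log\epsilon|,\qquad
\lambda=4(1+x)+\frac1{\delta+4\epsilon}\le\frac1{2\epsilon},
\end{equation}
and we set $y=x\delta^2+2d+4/\lambda$. Since $1/\lambda\le\delta+4\epsilon$ and
$\lambda\beta\le4(1+x)\beta+2(\delta+4\epsilon)$, there is an absolute constant
$c_1$ such that
\begin{equation}\label{yb}
y\le c_1\big(x^2\epsilon+x\delta^2+\epsilon|\log\epsilon|+\delta\big),
\quad\text{whence}\quad \epsilon+(1+x)y\le c\,(A+B).
\end{equation}
By Lemma \ref{mills}, $e^{-a^2/2}=\epsilon e^{-18(1+x)^2}\le\epsilon\,\Pb(x)$. Also
$(x-D)/\sqrt T\ge x-2D$, and $\E e^{q\mathcal E}=(1-q)^{-1}\le e^{2q}$ for
$q=2(1+x)/\lambda\le1/2$. So Lemmas \ref{main} and \ref{mills} give
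\[
\frac{\Pp(X_n>x)}{\Pb(x)}\le\E e^{2(1+x)D}+\epsilon\le e^{(1+x)y+\epsilon},
\]
and (\ref{goal}) follows from (\ref{yb}).

It remains to put (\ref{goal}) in the stated form. We have
$x\delta\le x^2\delta^2+\frac14$ and
$x\epsilon|\log\epsilon|\le x^3\epsilon+\epsilon|\log\epsilon|^{3/2}$, so that
$B\le A+2$. Hence
\[
e^{c(A+B)}\le e^{2cA}\,e^{c\min\{B,2\}}\le e^{2cA}\big(1+e^{2c}B\big),
\]
and the theorem is proved. \hfill\qed

\section{Proof of Theorem \ref{lower}}\label{sec6}

Keep the notation of Section \ref{sec5}. Choose $\alpha_1\in(0,\frac1{16}]$ with
$2c_1\alpha_1|\log\alpha_1|\le1$, and put $\alpha_0=\alpha_1/120$. Let
$\delta\le\alpha_0$ and $0\le x\le\alpha_0\epsilon^{-1}$.

Suppose first that $(1+x)\epsilon\le\alpha_1$, and take $a$ and $\lambda$ as in
(\ref{choice}). Then $y\le1+x$ by (\ref{yb}), so Lemma \ref{mills} gives
$e^{-a^2/2}\le\epsilon\,\Pb(x+y)$. The function $\Pb$ is convex on $[0,\infty)$, and
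$(x+\E D)/\sqrt T\le x+y$. By Lemma \ref{main}, Jensen's inequality and Lemma
\ref{mills},
\[
\Pp(X_n>x)\ge(1-\epsilon)\,\Pb(x+y)\ge\Pb(x)\,e^{-2\epsilon-2(1+x)y}.
\]
In view of (\ref{yb}), this is the required bound.

In the remaining case $\epsilon\ge\alpha_1/2$ and $x\le1/60$. Then
$B\ge\alpha_1/4$, so it suffices to bound $\Pp(X_n>x)$ below by an absolute
constant. We have $\frac34\le\E X_n^2\le\frac54$, and (\ref{expo}) with
$\lambda=\pm1$ gives $\E X_n^4\le24\,\E\cosh X_n\le24e^{5/4}<84$. By the H\"older
and Cauchy--Schwarz inequalities,
\[
\frac1{30}\le\frac{(\E X_n^2)^{3/2}}{2(\E X_n^4)^{1/2}}\le\frac12\,\E|X_n|
=\E X_n^+\le x+\Big(\frac54\,\Pp(X_n>x)\Big)^{1/2}.
\]
Thus $\Pp(X_n>x)\ge1/4500$, which completes the proof. \hfill\qed

\section{Proof of Lemma \ref{main}}\label{sec7}

Let $\tau=\max\{k\le n:\langle X\rangle_k\le T\}$. This is a stopping time, because
$\langle X\rangle$ is predictable and nondecreasing. By (A2) and
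$v_i\le12\epsilon^2$,
\begin{equation}\label{tau}
T-12\epsilon^2\le\langle X\rangle_\tau\le T,\qquad
\langle X\rangle_n-\langle X\rangle_\tau\le\beta .
\end{equation}

\emph{\textbf{a)} Up to time $\tau$.} We claim that, for all real $\zeta$,
\begin{equation}\label{claim}
\Pp\big(X_\tau\ge\zeta\sqrt T+c_0\epsilon a^2\big)\le\Pb(\zeta)+2\Pb(a).
\end{equation}
Let $|\zeta|\le a$. For $0\le k\le\tau$ define
\begin{align*}
s_k&=\kappa^2a^2+T-\langle X\rangle_k,\\
w_k&=s_k+\kappa\Big(\zeta\sqrt{s_0}+\frac{\kappa\zeta^2}{4}
+36\kappa\sum_{i=1}^k\frac{v_i}{s_{i-1}}-X_k\Big),
\end{align*}
and $Z_k=h(s_k,w_k)$. Then $s_k\ge\kappa^2a^2$ and
$\sqrt{w_0}=\sqrt{s_0}+\kappa\zeta/2$, so that $Z_0=-\zeta$. Let $\nu$ be the first
$k\le\tau$ with $Z_k>a$, and let $\nu=\tau$ if there is none. The event
$\{\nu\ge k\}$ belongs to $\F_{k-1}$. On this event Lemma \ref{step} applies,
conditionally on $\F_{k-1}$, with $(s,w,\xi)=(s_{k-1},w_{k-1},\xi_k)$ and $w'=w_k$.
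Hence $\Phi(Z_{k\wedge\nu})$ is a supermartingale. By Markov's inequality and
$\Pb(\zeta)\le\Phi(a)$,
\begin{equation}\label{markov}
\Pp(Z_\tau>a)\le\Pp(Z_\nu>a)\le\frac{\Pb(\zeta)}{\Phi(a)}\le\Pb(\zeta)+\Pb(a).
\end{equation}
Next, $s_\tau\le\frac32\kappa^2a^2$ by (\ref{tau}),
$\zeta\sqrt{s_0}\le\zeta\sqrt T+\kappa a^2$, and
\[
\sum_{i=1}^\tau\frac{v_i}{s_{i-1}}\le\log\frac{s_0}{s_\tau}
\le\log\Big(1+\frac1{\kappa^2a^2}\Big)\le2|\log\epsilon|\le2a^2 .
\]
Therefore $w_\tau\le\kappa\,(\zeta\sqrt T+75\kappa a^2-X_\tau)$. As
$75\kappa=c_0\epsilon$, on the event in (\ref{claim}) we have $w_\tau\le0$, and so
$Z_\tau=2\sqrt{s_\tau}/\kappa\ge2a$. Thus (\ref{markov}) bounds the probability in
(\ref{claim}) by $\Pb(\zeta)+\Pb(a)$ when $|\zeta|\le a$. For $\zeta>a$, use this
bound at $\zeta=a$. For $\zeta<-a$, the right side of (\ref{claim}) exceeds $1$.
This proves the claim.

\emph{\textbf{b)} After time $\tau$.} By (\ref{expo}), (\ref{tau}) and optional
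sampling, $\E(e^{\lambda(X_n-X_\tau)}|\F_\tau)\le e^{\lambda^2\beta}$. Hence, for
every real $x$,
\[
\Pp(X_n\ge x|\F_\tau)\le\min\big\{1,\,e^{-\lambda(x-X_\tau-\lambda\beta)}\big\}
=\Pp\big(X_\tau\ge x-\lambda\beta-\mathcal E/\lambda\,\big|\,\F_\tau\big).
\]
Take expectations and apply (\ref{claim}), conditionally on $\mathcal E$, with
$\zeta=(x-D)/\sqrt T$. Since $2\Pb(a)\le e^{-a^2/2}$, we get
\[
\Pp(X_n\ge x)\le\E\,\Pb\Big(\frac{x-D}{\sqrt T}\Big)+e^{-a^2/2},
\]
which contains the upper bound of the lemma. The lower bound is this inequality for
the martingale $-X$ at the point $-x$, because $\Pp(X_n>x)=1-\Pp(-X_n\ge-x)$.
\hfill\qed

\end{document}
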